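\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ZZ{{\bf Z}}
\def\CC{{\bf C}}
\def\QQ{{\bf Q}}
\def\PP{{\bf P}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cT{{\cal T}}
\def\cJ{{\cal J}}
\def\cQ{{\cal Q}}
\def\length{{\rm length}\,}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}
\newtheorem{prob}[prop]{Problem}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\title{A sharp vanishing theorem for homotopy groups of complements to ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a divisor with ample components and isolated non-normal crossings
on a projective manifold of dimension $n+1\ge 3$. Libgober's vanishing theorem
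controls the homotopy groups of the complement below $\pi_n$, and controls
$\pi_n$ when $D$ has normal crossings. We determine $\pi_n$, over the integers,
whenever the sum of the Tjurina numbers along each component is less than an
explicit function of its degree. The bound is the best possible in every
dimension, for every degree above a constant depending only on $n$.
\end{abstract}

\section{Introduction}

How singular can a divisor be before its complement stops resembling the
complement to a divisor with normal crossings? For a curve $C$ on a surface,
the classical answer is due to Abhyankar and Nori (\cite{Abh}, \cite{Nori}):
the meridians of $C$ commute as soon as $C^2$ exceeds a sum of local
contributions of the singular points.

In higher dimensions the question concerns higher homotopy groups. Let $X$ be
a projective manifold of dimension $n+1$ and $D$ a divisor with ample
components. Libgober, extending \cite{Hat} and \cite{L1}, proved that if $X$ is
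simply connected and $D$ has simple normal crossings, then $\pi_1(X-D)$ is
abelian and acts trivially on $\pi_j(X-D)$ for $j\le n$ (\cite{L2}, Theorem
2.1). For a divisor in $\PP^{n+1}$ which contains a hyperplane and has
isolated non-normal crossings, he deduced that
$$\pi_j(\PP^{n+1}-D)=0\qquad (2\le j\le n-1),$$
and that $\pi_n$ vanishes too if there are no non-normal crossings (\cite{L2},
Theorem 2.4). Thus the group for which one wants an inequality of Nori's kind
is $\pi_n$.

The closest results concern the homology of a single hypersurface of degree
$d$. Dimca \cite{Dim} expressed its integral homology through the Milnor
lattices of the singular points. Cheltsov showed that a nodal hypersurface in
$\PP^4$ with defect (i.e. with $b_4>b_2$) has at least $(d-1)^2$ nodes
\cite{Ch1}, and that the branch surface of a nodal double solid with defect has
at least $d(d-1)/2$ nodes \cite{Ch2}. Kloosterman \cite{Kl} obtained the bound
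$(d-1)^k$ for nodal hypersurfaces in $\PP^{2k}$ from the
Eisenbud--Green--Harris conjecture, a proof of which was recently announced in
\cite{EGH}. For arbitrary isolated singularities, Lindner \cite{Lin} gave a
lower bound, linear in $d$, for the Tjurina number of a hypersurface with
defect. These bounds use cohomology in characteristic zero and do not see
torsion. A bound related to $2$-torsion is due to Endrass \cite{End}: for
$d\le 8$, a weakly even set of nodes on a surface has at least $d(d-1)/2$
elements.

We shall show that the same numbers govern the group $\pi_n(X-D)$ itself,
including its torsion, for reducible divisors with arbitrary isolated
non-normal crossings on an arbitrary projective manifold. Throughout, $n\ge2$,
\begin{equation}\label{F}
k=\lfloor n/2\rfloor+1,\qquad
F_n(d)=\begin{cases}(d-1)^k & n \text{ odd},\\
\lceil d/2\rceil\,(d-1)^{k-1} & n\text{ even}.\end{cases}
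\end{equation}
For example, let $D\subset\PP^{n+1}$ consist of a hyperplane and hypersurfaces
$D_i$ of degrees $d_i\ge 2^{k+3}(k+1)!$. Then $\pi_n(\PP^{n+1}-D)=0$ provided
that, for each $i$, the Tjurina numbers of the non-normal crossings lying on
$D_i$ add up to less than $F_n(d_i)$. For no $n$ and $d_i$ can $F_n(d_i)$ be
replaced by a larger integer. In smaller degrees we obtain only a weaker bound,
and we do not know whether the restriction on the degree is necessary.

The main theorem is stated in section \ref{statement}. In section \ref{action}
we construct a thin tubular neighborhood of the non-singular part of a
component and use it to study the action of the meridian. In section
\ref{lefschetz} we show that $\pi_n$ can be larger than expected only because
of a $k$-dimensional subvariety in special position with respect to $D$. In
section \ref{count} we count the non-normal crossings which such a subvariety
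forces, and finish the proof. Section \ref{examples} contains the examples
showing sharpness.

The use of a tubular neighborhood, and the comparison with a $\CC^*$-bundle,
go back to \cite{Nori} in the case of fundamental groups; tubular neighborhoods
are used for higher homotopy groups in \cite{L2}. The square of the Jacobian
ideal enters for the same reason as in Tougeron's implicit function theorem
\cite{Tou}. The Lefschetz theorem of Goresky and MacPherson was applied to
linear systems with base points in \cite{DF}.

\section{Homotopy groups and Tjurina numbers}\label{statement}

In this section we define the local contribution of a non-normal crossing and
state the results. Let $X\subset\PP^N$ be a connected complex projective
manifold of dimension $n+1$. Let $D$ be a reduced divisor with irreducible
components $D_1,\dots,D_r$, given by sections $s_i$ of $L_i=\cO(D_i)$. A point
is a {\it normal crossing} if the components through it are non-singular and
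transversal there. Put
$$\cT_D={\rm Coker}\Big(T_X\longrightarrow\bigoplus_i L_i|_{D_i}\Big),\qquad
\theta\mapsto(\theta s_1,\dots,\theta s_r).$$
The support of $\cT_D$ is the set of non-normal crossings. When this set is
finite, we call $\tau_p(D)=\dim\cT_{D,p}$ the {\it Tjurina number} of $D$ at
$p$. If $p$ lies on only one component, this is the usual Tjurina number. It
equals $1$ at a node and at a simple tangency of two components. For a
component $V$ of $D$ let
$$\tau(D,V)=\sum_{p\in V}\tau_p(D).$$
This number does not increase when other components are deleted from $D$.

We call $V$ {\it $d$-positive} if $\cO(V)\otimes\cO_X(-d)$ is generated by
global sections. For example, a section of $X$ by a hypersurface of degree at
least $d$ is $d$-positive.

Let $L_i^\times$ be the complement to the zero section in $L_i$ and
$P=L_1^\times\times_X\dots\times_XL_r^\times$. This is a principal
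$(\CC^*)^r$-bundle over $X$, and $(s_1,\dots,s_r)$ maps $X-D$ into $P$. Recall
that a map is {\it $m$-connected} if it is bijective on $\pi_j$ for $j<m$ and
surjective on $\pi_m$.

\begin{theo}\label{main}
Let $D$ have ample components and isolated non-normal crossings. Suppose that
each component $V$, with the possible exception of one non-singular hyperplane
section, satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] $\tau(D,V)=0$;
\item[\rm(b)] for some $d\ge 2^{k+3}(k+1)!$, the divisor $V$ is $d$-positive
and $\tau(D,V)<F_n(d)$;
\item[\rm(c)] for some $d\ge1$, the divisor $V$ is $d$-positive and
$\tau(D,V)<\binom{\lfloor (d-1)/2\rfloor+k}{k}$.
\end{itemize}
Then the map $X-D\to P$ is $(n+1)$-connected.
\end{theo}

Condition (b) is the sharp one. Its constants depend neither on $X$ nor on the
number of components. The homotopy sequence of $P\to X$ gives the following.

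\begin{coro}\label{groups}
Under these assumptions $\pi_j(X-D)=\pi_j(X)$ for $3\le j\le n$, and there is
an exact sequence
$$0\to\pi_2(X-D)\to\pi_2(X)\to\ZZ^r\to\pi_1(X-D)\to\pi_1(X)\to1,$$
in which the map to $\ZZ^r$ is given by intersection with the $D_i$. The image
of $\ZZ^r$ is central and acts trivially on $\pi_j(X-D)$ for $j\le n$.
\end{coro}

The last assertion holds because an orbit of a circle action on a connected
space is central in $\pi_1$ and acts trivially on all homotopy groups. If
$\pi_1(X)=1$ and all components satisfy (a), it is Theorem 2.1 of \cite{L2}.
For a complete intersection one has $\pi_j(X)=\pi_j(\PP^N)$ for $j\le n$, and
we obtain an extension of Theorem 2.4 of \cite{L2} to $j=n$.

\begin{coro}\label{vanishing}
If moreover $X$ is $\PP^{n+1}$ or a complete intersection, then $\pi_1(X-D)$ is
abelian and $\pi_j(X-D)=0$ for $2\le j\le n$.
\end{coro}

\section{Action of a meridian on homotopy groups}\label{action}

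We shall remove the components of $D$ one at a time. So let $V$ be an
irreducible divisor, given by a section $s$ of $L=\cO(V)$, and let $W$ be a
reduced divisor, possibly empty, which does not contain $V$. For the moment
their singularities are arbitrary.

Let $\cJ\subset\cO_X$ be the ideal generated locally by an equation $f$ of $V$
and by the functions $\theta f$, where $\theta$ runs through the holomorphic
vector fields tangent to every component of $W$. Let $\Sigma\subset V$ be its
zero set, and put
$$Y=X-W,\qquad U=Y-V,\qquad V^\circ=(V\cap Y)-\Sigma .$$
Thus $V^\circ$ is the non-singular part of $V\cap Y$. The kernel of
$\cT_{V\cup W}\to\cT_W$ is $L\otimes\cO_X/\cJ$. Hence, if $V\cup W$ has
isolated non-normal crossings, then
\begin{equation}\label{colength}
\length\cO_X/\cJ\le\tau(V\cup W,V).
\end{equation}
Fix Hermitian metrics on $X$ and $L$.

\begin{lem}\label{tube}
There are a continuous function $\rho\ge0$ on $X$ with zero set $\Sigma$, a
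number $\epsilon>0$, and an open embedding
$$\Phi:\{v\in L_x:\ x\in V^\circ,\ |v|<2\epsilon\rho(x)^2\}\longrightarrow Y$$
with the following properties. Sections of $\cJ$ are locally $O(\rho)$. The
map $\Phi$ is the identity on the zero section $V^\circ$ and takes non-zero
vectors into $U$. Its image $\cN$ contains
$\{y\in Y:|s(y)|<\epsilon\rho(y)^2\}$.
\end{lem}

\begin{pf}
The sheaf of vector fields tangent to $W$ is coherent. Choose generators for
it on the sets of a finite open cover and multiply them by a partition of
unity. This gives smooth vector fields $\theta_1,\dots,\theta_l$ on $X$. Let
$\nabla$ be the Chern connection of $L$, and put
$$\mu^2=\sum_a|\nabla_{\theta_a}s|^2,\qquad \rho^2=|s|^2+\mu^2 .$$
The function $\rho$ is Lipschitz, being the norm of a smooth section of
$L^{\oplus(l+1)}$. Locally it is comparable with the sum of the absolute values
of generators of $\cJ$. For $\mu(x)>0$ and $v\in L_x$ let
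$$\xi(v)=\mu^{-2}\sum_a\langle v,\nabla_{\theta_a}s\rangle\,\theta_a .$$
Then $\nabla_{\xi(v)}s=v$ and $|\xi(v)|\le C|v|/\mu$. Consider the flow on the
total space of $L$ over $\{\mu>0\}$ defined by
$$\dot x=\xi(v),\qquad \nabla_{\dot x}v=0 .$$
Along a trajectory, $s(x(t))-tv(t)$ is parallel. For a local equation $w$ of
$W$ we have $\xi(v)w=O(|w|)$, so $x(t)$ lies in $W$ for all $t$ or for none.

Take initial data at a time $t_0\in[0,1]$ with $s(x(t_0))=t_0v(t_0)$ and
$|v(t_0)|<2\epsilon\rho_0^2$, where $\rho_0=\rho(x(t_0))$. We claim that, for a
small $\epsilon$ independent of these data, the trajectory exists on $[0,1]$
and satisfies
\begin{equation}\label{window}
\rho_0^2/2\le\rho(x(t))^2\le2\rho_0^2 .
\end{equation}
Indeed, as long as (\ref{window}) holds, we have
$|s|\le|v|\le4\epsilon\rho^2\le\rho/2$, and so $\mu\ge\rho/2$. Therefore
$|\dot x|\le2C|v|/\rho$, and
$|d\rho^2/dt|\le C'|v|\le2C'\epsilon\rho_0^2\le\rho_0^2/4$. So (\ref{window})
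persists and the trajectory stays in a compact set, which proves the claim.

Let $\Phi(x,v)=x(1)$ for the trajectory starting at $(x,v)$ at time $0$. Then
$v(1)=s(x(1))$. Hence $\Phi$ takes non-zero vectors into $U$, and $x(1)$
determines the trajectory. So $\Phi$ is injective, and it is an open embedding
by invariance of domain. Finally, let $y\in Y$ satisfy
$|s(y)|<\epsilon\rho(y)^2$. The trajectory through $(y,s(y))$ at time $1$ has
$x(0)\in V^\circ$ and $|v(0)|<2\epsilon\rho(x(0))^2$ by (\ref{window}). Thus
$y\in\cN$.
\end{pf}

\begin{dfn}
A Zariski closed set $Z\subset X$ containing $\Sigma$ is a base set if, for
some $m\ge1$, there are sections $g_0,\dots,g_l$ of $L^m\otimes\cJ^{2m}$ which
define a morphism $X-Z\to\PP^l$ with finite fibers.
\end{dfn}

We use the following theorem of Goresky and MacPherson (\cite{GM}, Part II,
1.1 and 1.2). {\it Let $A$ be a connected non-singular variety of dimension
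$n+1$, and let $\phi$ be a morphism with finite fibers from $A$ to a projective
space. Let $H_\delta$ be the $\delta$-neighborhood of any hyperplane in the
Fubini--Study metric. Then $\phi^{-1}(H_\delta)\to A$ is $n$-connected for all
small $\delta>0$.}

\begin{lem}\label{T}
If $Z\ne X$ is a base set, then there is an open set $T$ with
$$V^\circ-Z\subset T\subset\cN-Z$$
such that $T\to Y-Z$ and $T-V\to U-Z$ are $n$-connected.
\end{lem}

\begin{pf}
Let $T=\{y\in Y-Z:|s|^m<\delta|g|\}$, where $|g|^2=\sum|g_i|^2$. Since $X$ is
compact, $|g|\le C\rho^{2m}$. So $T\subset\cN$ for small $\delta$. Now apply
the quoted theorem to $\phi=(s^m:g_0:\dots:g_l)$ on $Y-Z$ and on $U-Z$, and to
the first coordinate hyperplane.
\end{pf}

\begin{theo}\label{meridian}
If there is a base set of codimension at least $c\ge1$, then the meridian
$\gamma$ of $V$ is central in $\pi_1(U)$ and acts trivially on $\pi_j(U)$ for
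$j\le\min(n,2c-1)$.
\end{theo}

\begin{pf}
The inclusion $U-Z\to U$ is $(2c-1)$-connected. So $\pi_j(T-V)\to\pi_j(U)$ is
surjective in the stated range, and hence so is $\pi_j(\cN-V)\to\pi_j(U)$. The
space $\cN-V$ is connected, and rotation of the discs is a circle action on it
whose orbits are meridians.
\end{pf}

It remains to construct small base sets.

\begin{lem}\label{baseset}
Let $V\cup W$ have isolated non-normal crossings, let $V$ be $d$-positive with
$d\ge1$, and put $a=\lfloor(d-1)/2\rfloor$. There is a base set $Z$ such that,
if $Z$ contains a reduced subvariety of pure dimension $q\le n$ and degree $e$,
then
\begin{equation}\label{hilbert}
\sum_{i=0}^{\min(e-1,a)}\binom{a-i+q}{q}\le\tau(V\cup W,V).
\end{equation}
In particular, $\dim Z<q$ if $\tau(V\cup W,V)<\binom{a+q}{q}$.
\end{lem}

\begin{pf}
Let $I$ be the space of forms of degree $a$ on $\PP^N$ which restrict to
sections of $\cJ(a)$, and let $Z$ be their common zero set in $X$. Consider the
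products of two elements of $I$, a form of degree $d-2a\ge1$, and a section of
$L(-d)$. They are sections of $L\otimes\cJ^2$ and they embed $X-Z$. So $Z$ is a
base set.

By (\ref{colength}), the codimension of $I$ in the space of all forms of degree
$a$ is at most $\tau(V\cup W,V)$. This bounds the Hilbert function, at $a$, of
any reduced subvariety of $Z$. The given subvariety projects onto a
hypersurface of degree $e$ in $\PP^{q+1}$, and the left side of (\ref{hilbert})
is the Hilbert function of that hypersurface.
\end{pf}

\begin{coro}\label{actionbound}
Let $D$ have isolated non-normal crossings, let $V$ be a $d$-positive
component, and put $q=\lfloor(n+3)/2\rfloor$. If
$\tau(D,V)<\binom{\lfloor(d-1)/2\rfloor+q}{q}$, then the meridian of $V$ acts
trivially on $\pi_j(X-D)$ for $j\le n$.
\end{coro}

\section{A Lefschetz theorem for singular divisors}\label{lefschetz}

In this section we pass from the action of the meridian to the homotopy groups
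themselves. To reach the sharp bound we must allow base sets of the critical
dimension $k$.

\begin{theo}\label{lef}
Let $\Sigma$ be finite and let $Z$ be a base set with $\dim Z\le k$. Assume
that:
\begin{itemize}
\item[\rm(i)] no $k$-dimensional component of $Z$ lies in $V$;
\item[\rm(ii)] if $n$ is even and $Z'$ is a non-empty union of $k$-dimensional
components of $Z$, none of which lies in $W$, then there is a point of
$V^\circ\cap Z'$ at which $Z'$ is non-singular and transversal to $V$.
\end{itemize}
Then $H_j(Y,V^\circ;\cL)=0$ for $j\le n$ and every local system $\cL$ of
abelian groups on $Y$. Moreover, $s:U\to L^\times|_Y$ is $(n+1)$-connected.
\end{theo}

\begin{pf}
Let $c=n+1-k$. Then $2c=n+1$ for $n$ odd, while $2c=n$ and $c=k-1$ for $n$
even.

{\it Step 1.} Let $A$ be either $Y$ or $U$, and put $T_A=T\cap A$,
$\cN_A=\cN\cap A$. We claim that, with coefficients in any local system $\cL$
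on $A$,
\begin{equation}\label{zero}
\alpha:H_j(A,T_A)\to H_j(A,\cN_A)\quad\text{is zero for } j\le n.
\end{equation}
By Lemma \ref{T} and duality, for $j\le n$ we have
$$H_j(A,T_A)=H_j(A,A-Z)=H_c^{2n+2-j}(Z\cap A).$$
This vanishes for $j<2c$. So we may assume that $n$ is even and $j=n$.

In this case the group is a direct sum of groups $M_i$, one for each
$k$-dimensional component $Z_i\not\subset W$. Here $M_i$ is the group $H_0$ of
a dense non-singular Zariski open subset of $Z_i\cap A$. It is generated by a
small disc normal to $Z_i$, taken with all coefficients in the stalk of $\cL$.
For a union $Z'$ of such components, the map $H_n(A,A-Z)\to H_n(A,A-Z')$ is the
projection onto the corresponding summands.

Let $Z'$ be the union of those $Z_i$ for which $\alpha(M_i)\ne0$, so that
$\alpha$ factors through $H_n(A,A-Z')$. Suppose that $Z'$ is not empty, and let
$p\in Z_i\subset Z'$ be a point given by (ii). By (i), $\dim(Z\cap V)\le k-1$.
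So, after moving $p$ along $Z'\cap V$, we may assume that $Z\cap V=Z'\cap V$
near $p$. Choose coordinates $(z_0,z',z'')\in\CC\times\CC^{k-1}\times\CC^{c}$
at $p$ with $V=\{z_0=0\}$ and $Z'=\{z''=0\}$. For a small $\beta>0$ consider
the discs
$$\Delta_\eta=\{z_0=\eta,\ z'=0,\ |z''|\le\beta\}.$$
We have $\Delta_0\subset V^\circ$ and
$\partial\Delta_0\subset V^\circ-Z\subset T$. Hence
$(\Delta_\eta,\partial\Delta_\eta)\subset(\cN_A,T_A)$ for small $\eta\ne0$, and
$\alpha$ kills the classes carried by $\Delta_\eta$. But the images of these
classes in $H_n(A,A-Z')$ generate $M_i$. So $\alpha(M_i)=0$, a contradiction.
This proves (\ref{zero}).

{\it Step 2.} Let $j\le n$ and take $A=U$. The map $H_j(U)\to H_j(U,\cN-V)$
factors through $\alpha$. Therefore
\begin{equation}\label{onto}
H_j(\cN-V;\cL)\to H_j(U;\cL)\quad\text{is surjective for } j\le n.
\end{equation}
Now take $A=Y$. The set $Z\cap V^\circ$ has codimension at least $c$ in
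$V^\circ$, and $j-1<2c$. So $H_{j-1}(V^\circ,V^\circ-Z)=0$, and the map
$$H_j(Y,V^\circ-Z)\to H_j(Y,V^\circ)=H_j(Y,\cN)$$
is surjective. It also factors through $\alpha$. Hence $H_j(Y,V^\circ;\cL)=0$,
which is the first assertion.

{\it Step 3.} Put $E=L^\times|_Y$ and regard $U$ as a subspace of $E$ by means
of $s$. Consider the map of pairs $s:(Y-\Sigma,U)\to(L|_Y,E)$, with
coefficients in a local system $\cL$ coming from $Y$. Since $\Sigma$ is finite,
$H_j(Y-\Sigma)\to H_j(L|_Y)$ is bijective for $j\le2n$. The section $s$ is
transversal to the zero section along $V^\circ$. So the Thom isomorphisms
identify the map of the relative groups $H_j$ with
$H_{j-2}(V^\circ)\to H_{j-2}(Y)$. By Step 2, this is bijective for $j\le n+1$
and surjective for $j=n+2$. The five lemma gives
\begin{equation}\label{untwisted}
H_j(E,U;\cL)=0\qquad(j\le n+1).
\end{equation}

{\it Step 4.} By Theorem \ref{meridian}, the kernel of the surjection
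$\pi_1(U)\to\pi_1(Y)$ is the central cyclic group generated by $\gamma$. The
section $s$ takes $\gamma$ to the class of a fiber of $E\to Y$, which we also
denote by $\gamma$. So $\pi_1(U)$ maps onto $\Pi=\pi_1(E)$ with abelian kernel
$K$. Let $\tilde E$ be the universal cover of $E$ and $\tilde U$ the preimage
of $U$ in it. Then $\tilde U$ is connected and $\pi_1(\tilde U)=K$.

The circle actions on $E$ and on $\cN-V$ lift to homotopies from the identity
to the deck transformation $\gamma$. Hence $\gamma$ acts trivially on
$H_*(\tilde E)$. By (\ref{onto}) with $\cL=\ZZ[\Pi]$, it also acts trivially on
$H_j(\tilde U)$ for $j\le n$. Therefore $(\gamma-1)^2$ annihilates
$R_j=H_j(\tilde E,\tilde U)$ for $j\le n+1$.

Suppose that one of these groups is non-zero, and let $R_j$ be the first one.
The chain complex of $(\tilde E,\tilde U)$ is free over $\ZZ[\Pi]$, and
$\ZZ[\Pi]/(\gamma-1)=\ZZ[\pi_1(Y)]$. So
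$$R_j/(\gamma-1)R_j=H_j(E,U;\ZZ[\pi_1(Y)]),$$
which is zero by (\ref{untwisted}). Then $R_j=(\gamma-1)^2R_j=0$, a
contradiction. Thus $R_j=0$ for $j\le n+1$. In particular
$K=H_1(\tilde U)=0$, and the relative Hurewicz theorem completes the proof.
\end{pf}

\section{Non-normal crossings on a subvariety}\label{count}

In this section we show that a failure of (i) or (ii) forces many non-normal
crossings. We assume that $D=V\cup W$ has isolated non-normal crossings and
that all its components are $d$-positive, except possibly for one hyperplane
section $D_0\subset W$. We write $\tau=\tau(D,V)$ and $c=n+1-k$.

\subsection{Deformations which fix a subvariety}

Let $Z\subset X$ be a reduced subvariety of pure dimension $k$ and degree
$e<d$. The cones over $Z$ with general vertices are hypersurfaces of degree
$e$, and their differentials span the conormal space at any non-singular point
of $Z$. So there are forms $g_1,\dots,g_c$ of degree $e$ vanishing on $Z$, and
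a section $\sigma$ of $L(-d)$, with the following property. On a dense Zariski
open subset $Z_0$ of the non-singular part of $Z$, we have $\sigma\ne0$ and
the $dg_i$ form a basis of the conormal space of $Z$ in $X$. We can arrange
that $Z_0$ contains any given finite set of non-singular points.

For forms $h_1,\dots,h_c$ of degree $d-e$, replace $s$ by
$$s_h=s+\sigma\sum h_ig_i .$$
Do the same, with independent parameters, for the equation of each component of
$W$ other than $D_0$. We write $h$ also for the whole set of parameters, and
$D_h$ for the resulting collection of sections. Their restrictions to $Z$ do
not depend on $h$. Put $\cQ_h=\cT_{D_h}\otimes\cO_{Z\cap V}$. We shall use two
observations.

\smallskip
(A) {\it If $\length\cQ_h\ge\nu$ for all $h$ in a non-empty set which is open
in the classical topology, then $\tau\ge\nu$.} Here $\nu=\infty$ is allowed.
Indeed, the $\cQ_h$ are the fibers of a coherent sheaf on the product of
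$Z\cap V$ and the parameter space, and $\length\cQ_0\le\tau$. By upper
semicontinuity, $\length\cQ_h\le\tau$ on a dense Zariski open set.

\smallskip
(B) {\it Let $C\subset Z_0$ be locally closed and non-singular of pure
dimension $c$, and let $v_1,\dots,v_c$ be sections of $\cO_C(d-e)$. If
$(h_1,\dots,h_c)$ is a large multiple of a general tuple, then the system}
\begin{equation}\label{system}
h_1+v_1=\dots=h_c+v_c=0
\end{equation}
{\it has at least $(d-e)^c\deg\bar C$ simple solutions on $C$, and they persist
under small changes of $h$ and $v$.} For $v=0$ this follows from the theorems
of Bertini and B\'ezout. The general case follows by rescaling and the implicit
function theorem.

\begin{lem}\label{contained}
If $Z\subset V$, then $n$ is odd and $\tau\ge e(d-e)^k$.
\end{lem}

\begin{pf}
On $Z_0$ we have $ds_h=\sigma\sum(h_i+v_i)dg_i$, with $v_i$ independent of $h$.
So the solutions of (\ref{system}) on $Z_0$ lie in the support of $\cQ_h$. For
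$n$ odd we have $c=k$, and we apply (B) to $C=Z_0$ and then (A). For $n$ even
we have $c=k-1$, and we apply (B) to a general hyperplane section of $Z_0$. The
solution set on $Z_0$ is then non-empty, so it has positive dimension. This
contradicts (A).
\end{pf}

\subsection{Subvarieties which are nowhere transversal}

\begin{prop}\label{tangent}
Let $n$ be even. Suppose that no component of $Z$ lies in $D$, and that there
is no point of $V^\circ\cap Z$ at which $Z$ is non-singular and transversal to
$V$. Then $\tau\ge F_n(d)$ if $e=1$, and
$$\tau\ge\frac{e}{e+1}\,(d-2e+1)(d-e)^{k-1}\qquad\text{if } e>1.$$
\end{prop}

\begin{pf}
Call an irreducible component of $Z\cap V$ {\it ordinary} if it does not lie in
the singular locus of $Z$ and, in the case $e>1$, does not lie in $D_0$. Let
$b$ be the sum of the degrees of the ordinary components, taken without
multiplicities. Put $\kappa=0$ for $e=1$ and $\kappa=2e-1$ for $e>1$. We shall
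prove that
\begin{equation}\label{first}
\tau\ge b\,(d-e)^{k-1},
\end{equation}
\begin{equation}\label{second}
\tau\ge e\,(d-b-\kappa)(d-e)^{k-1}.
\end{equation}
For $e=1$ the proposition follows because $\max(b,d-b)\ge\lceil d/2\rceil$. For
$e>1$ it follows by adding $e$ times (\ref{first}) to (\ref{second}).

{\it Proof of} (\ref{first}). Choose $Z_0$ so that it meets every ordinary
component. Replace these components by pairwise disjoint dense non-singular
open subsets $C\subset Z_0$. They have dimension $k-1=c$. By assumption, either
$s|_Z$ vanishes to order at least two along $C$, or $C\subset W$. So one of the
following holds.

1) The equation of some component of $D$, restricted to $Z$, vanishes to order
at least two along $C$. This component is not $D_0$: for $e>1$ this is part of
the definition, and for $e=1$ the space $Z$ is linear. The differential of the
deformed equation is conormal to $Z$ along $C$. Its vanishing is a system
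(\ref{system}) in the parameters of this component.

2) The equation $w$ of a component of $W$, restricted to $Z$, vanishes to order
one along $C$. After shrinking $C$, the quotient $\lambda=(s|_Z)/(w|_Z)$ is
regular along $C$. Then $ds_h-\lambda\,dw_h$ is conormal to $Z$ along $C$. Its
vanishing is a system (\ref{system}) in the parameters of $V$, in which $v$
depends only on the parameters of $W$, and does so continuously.

In both cases the solutions lie in the support of $\cQ_h$. Choose first the
parameters of $W$, and then those of $V$, as in (B). We obtain an open set of
$h$ for which this support has at least $b(d-e)^{k-1}$ points. Now (A) gives
(\ref{first}).

{\it Proof of} (\ref{second}). Choose general linear forms
$x_0,\dots,x_{k+1}$. They map $Z$ finitely and birationally onto a reduced
hypersurface $G=0$ of degree $e$, with $G$ monic in $x_{k+1}$. The projection
$\pi=(x_0:\dots:x_k)$ is defined near $Z$ and is finite on $Z$. Let
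$G'=\partial G/\partial x_{k+1}$. At the points where $G'\ne0$, the variety $Z$
is non-singular and $\pi|_Z$ is \'etale.

Let $\varphi$ be the product of $G'$, the reduced equation of the image of the
ordinary components under $\pi$ and, if $e>1$ and $D_0$ is present, the
equation of $D_0$. This form vanishes on $Z\cap V$. The form $\psi=G'\varphi$
vanishes on no component of $Z$, and $\deg\psi\le b+\kappa$. Shrink $Z_0$ so
that $\psi\ne0$ on it.

For a linear form $\ell$ in $x_0,\dots,x_k$, consider the rational function
$u=s_h/(\sigma\ell^d)$ on $X$. A change of $\ell$ multiplies $u$ by a function
which is constant on the fibers of $\pi$. These fibers are transversal to
$Z_0$. So the condition that $du$ vanish on the tangent space to the fiber is a
system (\ref{system}) on $Z_0$. Let $\Theta\subset Z$ be the reduced closure of
the union of the one-dimensional components of its solution set. By (B),
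applied to a general hyperplane section of $Z_0$, there is an open set of $h$
for which
\begin{equation}\label{degtheta}
\deg\Theta\ge e(d-e)^{k-1}.
\end{equation}

Let $p\in\Theta$. Choose $\ell$ with $\ell(p)\ne0$ and use it to regard forms
as functions. Let $y_1,\dots,y_k$ be affine coordinates on $\PP^k$, and put
$z=x_{k+1}/\ell$. Trivialize $L(-d)$ near the finite set
$Z\cap\pi^{-1}(\pi(p))$. Then $\sigma$ becomes a function, $s_h$ becomes a
function $f$, and $u=f/\sigma$. We claim that, for every holomorphic vector
field $\theta$ on $X$ near $p$,
\begin{equation}\label{division}
\psi\,\sigma\,\theta f\in f\,\cO_{\Theta,p}.
\end{equation}

To see this, consider the form
$$\omega=\varphi\,\sigma\,\frac{du}{u}\Big|_Z=\sum_i\eta_i\,dy_i .$$
The function $\varphi\sigma$ vanishes at the zeros and poles of $u|_Z$, so
$\omega$ is holomorphic on the non-singular part of the normalization of $Z$.
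The trace of a holomorphic form under a finite map of manifolds is holomorphic.
Hence, for all $j\ge0$, the traces ${\rm Tr}(z^j\eta_i)$ under $\pi|_Z$ are
holomorphic near $\pi(p)$ outside a set of codimension two, and so are
holomorphic there. Regard $G$ as a polynomial $G(t)$ in its last variable.
Lagrange's interpolation formula
$$G'(z)\,\eta_i={\rm Tr}\Big(\eta_i\,\frac{G(t)}{t-z}\Big)\Big|_{t=z}$$
now shows that $G'\eta_i\in\cO_{Z,p}$. At the points of $\Theta\cap Z_0$, the
differential of $u$ on $X$ is a combination of the $dy_i$, so it is determined
by its restriction to $Z$. Therefore on $\Theta\cap Z_0$ we have
$$\psi\,\sigma\,\frac{\theta f}{f}=\psi\,\theta\sigma+\sum_iG'\eta_i\,\theta y_i .$$
The right side is holomorphic on $Z$ near $p$. Since $\Theta$ is reduced and
$\Theta\cap Z_0$ is dense in it, (\ref{division}) follows.

Let ${\cal I}\subset\cO_\Theta$ be the ideal generated locally by $f$ and all
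$\theta f$. Then $L\otimes\cO_\Theta/{\cal I}$ is a quotient of $\cQ_h$, and
$\psi\sigma\,{\cal I}\subset f\cO_\Theta$ by (\ref{division}). Neither
$\psi\sigma$ nor $f$ vanishes on a component of $\Theta$. Comparing colengths
and summing over the points of $\Theta$, we get
$$\deg\psi\cdot\deg\Theta+\deg L(-d)|_\Theta+\length\cO_\Theta/{\cal I}\ \ge\
\deg L|_\Theta .$$
Thus $\length\cQ_h\ge(d-b-\kappa)\deg\Theta$. If $d-b-\kappa\ge0$, then
(\ref{degtheta}) and (A) give (\ref{second}). Otherwise (\ref{second}) is
trivial.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

Order the components as follows. The exceptional hyperplane section, if there
is one, comes first. Next come the components satisfying (b), in non-increasing
order of their numbers $d$. The others come last. Let $V$ be a component and
$W$ the union of the preceding ones, and put
$\tau=\tau(V\cup W,V)\le\tau(D,V)$. We check that Theorem \ref{lef} applies.

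If $V$ is the exceptional hyperplane section or satisfies (a), then
$\cJ=\cO_X$. Since $L$ is ample, the empty set is a base set. If $V$ satisfies
(c), then Lemma \ref{baseset} gives a base set of dimension less than $k$.

Let $V$ satisfy (b). By the choice of the order, $V\cup W$ satisfies the
assumptions of this section. Let $Z$ be the base set of Lemma \ref{baseset}.
Put $e_0=2^{k+1}k!$, so that $d\ge4(k+1)e_0$. If $Z$ contained a reduced
subvariety of pure dimension $k$ and degree at least $e_0$, then
(\ref{hilbert}) would give
$$\tau\ge\frac{e_0}{k!}\Big(\frac d2-e_0\Big)^k
\ge2d^k\Big(1-\frac{2ke_0}{d}\Big)>d^k>F_n(d).$$
So there is no such subvariety. It follows that $\dim Z\le k$ and that the
$k$-dimensional part of $Z$ has degree less than $e_0$.

Suppose that (i) or (ii) fails, and let $e<e_0$ be the degree of the component,
or the union of components, for which it fails. Note that $(k+1)e/d\le1/4$.

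If (i) fails, then by Lemma \ref{contained} the number $n$ is odd and
$\tau\ge e(d-e)^k$. The right side equals $F_n(d)$ for $e=1$, and is at least
$\frac32d^k>F_n(d)$ for $e\ge2$.

If (i) holds and (ii) fails, then Proposition \ref{tangent} gives
$\tau\ge F_n(d)$ for $e=1$. For $e\ge2$ it gives
$$\tau\ge\frac23\Big(1-\frac{2e}{d}\Big)\Big(1-\frac ed\Big)^{k-1}(d+1)d^{k-1}
\ge\frac{d+1}{2}\,d^{k-1}>F_n(d).$$
Each case contradicts (b). So Theorem \ref{lef} applies to every component.

Let $U_i=X-(D_1\cup\dots\cup D_i)$ and
$P_i=L_1^\times\times_X\dots\times_XL_i^\times$, with $U_0=P_0=X$. Suppose that
$U_{i-1}\to P_{i-1}$ is $(n+1)$-connected. Its pull-back
$L_i^\times|_{U_{i-1}}\to P_i$ along the fibration $P_i\to P_{i-1}$ is then
$(n+1)$-connected. By Theorem \ref{lef}, so is $U_i\to L_i^\times|_{U_{i-1}}$.
The theorem follows by induction on $i$. \hfill$\square$

\medskip
The inequalities for $e\ge2$ are strict. So if one allows $\tau(D,V)=F_n(d)$ in
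(b), the conclusion can fail only because of a $k$-dimensional {\it linear}
space in $X$. For $n$ odd this space lies in $V$. For $n$ even it meets $V$
transversally at no point outside the other components.

\section{Examples}\label{examples}

The examples below are pull-backs of weighted homogeneous singularities, as in
\cite{L1}. In each of them $D=D_0\cup V\subset\PP^{n+1}$, where $D_0=\{x_0=0\}$
and $V$ is the closure of a hypersurface $f=0$ of degree $d$ in $\CC^{n+1}$.

Suppose that $D$ has isolated non-normal crossings and that $f=Q\circ\Psi$,
where $\Psi:\CC^{n+1}\to\CC^{n+1}$ is finite and $Q$ is weighted homogeneous
with an isolated singularity. Then $\Psi$ induces a proper map of non-zero
degree between the infinite cyclic covers of $\{f\ne0\}$ and $\{Q\ne0\}$. Such
a map is surjective on rational homology. By \cite{L2}, the first cover is
$(n-1)$-connected. The second has the homotopy type of the Milnor fiber $M_Q$.
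We obtain a surjection
\begin{equation}\label{milnor}
\pi_n(\PP^{n+1}-D)\otimes\QQ\to H_n(M_Q,\QQ)
\end{equation}
which takes the action of the meridian to the monodromy.

\begin{exam} The bound $F_n(d)$ is attained for all $n\ge2$ and $d\ge2$.
\end{exam}

Let $u_i$ be general polynomials of degree $d-1$, and let $g$ be a general
polynomial of degree $\lfloor d/2\rfloor$. Put $c=n+1-k$ and
$$f=\sum_{i=1}^{c}x_iu_i\quad(n\text{ odd}),\qquad
f=g^2+\sum_{i=1}^{c}x_iu_i\quad(n\text{ even}).$$
By Bertini's theorem, all non-normal crossings of $D$ lie in the
$k$-dimensional linear space $x_1=\dots=x_c=0$. For $n$ odd, they are the
$(d-1)^k$ nodes at which all $u_i$ vanish. For $n$ even, there are
$\lfloor d/2\rfloor(d-1)^{k-1}$ nodes, at which $g$ and all $u_i$ vanish. If in
addition $d$ is odd, there are also $(d-1)^{k-1}$ simple tangencies of $V$ with
$D_0$, at which $x_0$ and all $u_i$ vanish. In every case
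$$\tau(D,V)=F_n(d).$$
Take $\Psi=(x_i,u_i)_{i\le c}$ for $n$ odd and $\Psi=(g,x_i,u_i)_{i\le c}$ for
$n$ even. The leading forms of the components of $\Psi$ have no common zero
except the origin, so $\Psi$ is finite. Here $Q$ is a non-degenerate quadratic
form. By (\ref{milnor}), $\pi_n(\PP^{n+1}-D)\ne0$. So the bound in (b) cannot
be improved, either in Theorem \ref{main} or in Corollary \ref{vanishing}. For
$n$ even the monodromy of $Q$ is $-1$, so the bound is also sharp for the
triviality of the action in Corollary \ref{groups}.

\begin{exam} Non-trivial action for $n$ odd.
\end{exam}

For $n$ odd, Corollary \ref{actionbound} gives triviality of the action up to a
Tjurina number of order $d^{k+1}$, well beyond the range in which $\pi_n$
vanishes. This order of growth cannot be improved. Let $6$ divide $d$ and take
$$f=g^2+h^3+\sum_{i=1}^{k-1}x_iu_i,$$
with $g,h,u_i$ general of degrees $d/2$, $d/3$, $d-1$. The non-normal crossings
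are $\frac16d^2(d-1)^{k-1}$ singular points of type $A_2$. So
$\tau(D,V)=\frac13d^2(d-1)^{k-1}$, and the action is non-trivial by
(\ref{milnor}).

\medskip
The lower bound on $d$ in (b) was used only to bound the dimension and the
degree of the base set, and to compare non-linear subvarieties with linear
ones. We leave open the following question.

\begin{prob}
Does Theorem \ref{main} remain true if all $d\ge2$ are allowed in condition
{\rm(b)}?
\end{prob}

\end{document}
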